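\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\II}{\mathsf{I}}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Remote Source Coding under Gaussian Noise:\\The Rate Region of Every Source to within Two Nats}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The CEO problem with Gaussian observation noise is considered for an arbitrary source of finite variance. The entropy-power outer bound of Eswaran and Gastpar is strengthened for every distortion measure. Under mean-squared error, the Berger--Tung region is shown to lie within $1.78$ nats of the entire rate region. This gap is a total over all agents, and it holds for every source, number of agents, set of noise variances and distortion. As the distortion approaches its minimum, the gap vanishes and the region is found in closed form. The gap cannot be removed in general: for a Gaussian mixture source and two identical agents, the Berger--Tung sum rate is strictly suboptimal.
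\end{abstract}

\section{Introduction}

The CEO problem~\cite{BZV} asks how well a source can be recovered from separately compressed noisy copies. Its rate region is known when source and noise are Gaussian and distortion is squared error~\cite{Oohama,PTR}. Eswaran and Gastpar~\cite{EG} kept the noise Gaussian and gave an outer bound for any source of finite differential entropy. Their bound is exact for Gaussian sources, but for others it can be off by an unbounded amount. This paper makes the following contributions:
\begin{itemize}
\item The outer bound of~\cite{EG} is strengthened for all distortion measures, and the source need not have a density. (Theorem~\ref{thm:outer} and Corollary~\ref{cor:sum}.)
\item A second outer bound determines the whole rate region under mean-squared error to within $1.78$ nats in total, uniformly in all parameters of the problem. (Theorem~\ref{thm:gap} and Corollary~\ref{cor:gap}.)
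\item Near the minimum distortion, the region and the rate loss are found explicitly up to a vanishing term, again for every source. (Theorem~\ref{thm:high} and Corollary~\ref{cor:loss}.)
\item These results suggest that the Berger--Tung region might be exact. We show that it is not. (Theorem~\ref{thm:counter}.)
\end{itemize}

As in~\cite{EG}, we start from the single-letterization of Wagner and Anantharam~\cite{WA}. The new ingredient is Lemma~\ref{lem:key}, which limits what an agent can tell a decoder that already has a Gaussian observation of the source. It rests on a form of Talagrand's inequality given by Bai, Wu and \"Ozg\"ur~\cite{BWO}. An infinitesimal relative is the Fisher information bound of Barnes and \"Ozg\"ur~\cite{BO}.

Among later work, Atalik, K\"ose and Gastpar~\cite{AKG} sharpened the centralized benchmark and with it the upper bound on the rate loss. For distributed coding, they and the survey~\cite{GS} use the lower bound of~\cite{EG}. Seo and Varshney~\cite{SV} study the decay of distortion with many agents. Under logarithmic loss, the Berger--Tung region is exact~\cite{CW}.

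\subsection*{Notation}

Logarithms are natural and $[a]^+=\max\{a,0\}$. The entropy power is $\N(X)=e^{2h(X)}/(2\pi e)$, taken to be zero if $X$ has no density. Subsets of $\{1,\dots,M\}$ are written $\A,\B$, and $\U_\A=(U_i)_{i\in\A}$. The letter $G$ denotes a standard Gaussian variable independent of everything introduced before it. We put
\[
X_\tau=X+G/\sqrt\tau,\qquad \II(\tau)=I(X;X_\tau)=\tfrac12\log\big(\tau\N(X_\tau)\big),\qquad \II(0)=0,
\]
and call $\tau$ the \emph{precision} of the observation $X_\tau$.

\section{CEO Problem Statement}

The source is an i.i.d.\ sequence of copies of a nonconstant real random variable $X$ of finite variance. Agent $i\in\{1,\dots,M\}$ sees $Y_i=X+Z_i$. The noises are Gaussian with mean zero and variances $\sigma_i^2>0$, independent of each other and of $X$. Let
\[
s_i=\sigma_i^{-2},\qquad s_\A=\sum_{i\in\A}s_i,\qquad s=\sum_{i=1}^M s_i,\qquad S=\frac1s\sum_{i=1}^M s_iY_i .
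\]
Then $S$ is a sufficient statistic for $X$ and has precision $s$.

In a code of length $n$ and rates $\mathbf R=(R_1,\dots,R_M)$, agent $i$ maps $Y_i^n$ to a message $J_i$ with at most $e^{nR_i}$ values. The decoder maps the messages to $\hat X^n$. The distortion is $n^{-1}\sum_k\E\, d(X[k],\hat X[k])$, where $d\ge0$. Take the closure of the set of pairs $(\mathbf R,D)$ for which some code has rates $\mathbf R$ and distortion at most $D$. Its section at $D$ is the rate region $\RR_{CEO}(D)$, and the least sum rate in it is $R_X^{CEO}(D)$. We write $R_X(D)$ for the ordinary rate-distortion function of $X$, in its right-continuous version.

\section{The Entropy-Power Bound and the Berger--Tung Bound}\label{sec:known}

For $r_1,\dots,r_M\ge0$, put $\Gamma_0(\emptyset)=1$ and otherwise
\[
\Gamma_0(\B)=s_\B\N(X_{s_\B})-\N(X)\sum_{i\in\B}s_ie^{-2r_i}.
\]
Theorem~1 of~\cite{EG} states that if $h(X)$ is finite and $\mathbf R\in\RR_{CEO}(D)$, then there are $r_i\ge0$ with
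\begin{equation}\label{eq:EG}
\sum_{i\in\A}R_i\ge R_X(D)-\tfrac12\log\Gamma_0(\A^c)+\sum_{i\in\A}r_i\quad\text{for all }\A .
\end{equation}
For equal noise variances $\sigma^2$, this gives
\begin{equation}\label{eq:EGsum}
R_X^{CEO}(D)\ge R_X(D)+\frac M2\left[\log\frac{M\N(X)}{M\N(S)-\sigma^2e^{2R_X(D)}}\right]^+ .
\end{equation}
If $X$ has infinite Fisher information, as the uniform source does, then $M(\N(S)-\N(X))\to\infty$ as $M\to\infty$. At any fixed $D$, the last term of~\eqref{eq:EGsum} is then zero for large $M$.

A \emph{test system} is a tuple $(W,\U,\hat X)$ with the following properties. The variable $W$ is independent of $(X,\Y)$. Given $(X,\Y,W)$, the $U_i$ are independent, and the law of $U_i$ depends only on $(Y_i,W)$. The estimate $\hat X$ is a function of $(\U,W)$. Finally, the numbers
\[
r_i=I(Y_i;U_i|X,W)
\]
are finite. The Berger--Tung region $\RR_{BT}(D)$ is defined, again with a closure in $(\mathbf R,D)$, by the existence of a test system with $\E\, d(X,\hat X)\le D$ and
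\begin{equation}\label{eq:BT}
\sum_{i\in\A}R_i\ge I(\Y_\A;\U_\A|\U_{\A^c},W)=I(X;\U_\A|\U_{\A^c},W)+\sum_{i\in\A}r_i\quad\text{for all }\A .
\end{equation}
This region is convex. Its least sum rate is denoted $R_X^{BT}(D)$. The Berger--Tung theorem~\cite{Berger,Tung}, with the usual quantization argument~\cite{Wyner}, gives $\RR_{BT}(D)\subseteq\RR_{CEO}(D)$ when $d=|x-\hat x|^p$ and $\E|X|^p<\infty$.

\section{Main Results}

\subsection{General Lower Bound}

For nonempty $\B$ and $\tau>\max_{i\in\B}s_i$, define
\[
\Gamma_\tau(\B)=\tau\N(X_\tau)\exp\Big(2\sum_{i\in\B}\frac{s_i(1-e^{-r_i})}{\tau-s_i}\Big)-\tau\N(X).
\]
Let $\Gamma(\B)=\min\{\Gamma_0(\B),\inf_\tau\Gamma_\tau(\B)\}$ and $\Gamma(\emptyset)=1$.

\begin{thm}\label{thm:outer}
Consider any source and any distortion measure. For every code with rates $\mathbf R$ and distortion at most $D$, there are $r_i\ge0$ and a variable $\hat X$, with $X\leftrightarrow S\leftrightarrow\hat X$ and $\E\, d(X,\hat X)\le D$, such that
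\begin{align}
\sum_{i\in\A}R_i&\ge\big[I(X;\hat X)-\tfrac12\log\Gamma(\A^c)\big]^++\sum_{i\in\A}r_i\quad\text{for all }\A,\label{eq:outer}\\
\sum_{i=1}^M s_ie^{-2r_i}&\le s\,e^{-2I(S;\hat X|X)}.\label{eq:remote}
\end{align}
\end{thm}

The proof is in Appendix~\ref{app:outer}. Since $I(X;\hat X)\ge R_X(D)$ and $\Gamma\le\Gamma_0$, the theorem implies~\eqref{eq:EG}.

\begin{cor}\label{cor:sum}
Let all noise variances equal $\sigma^2$. Every code with distortion at most $D$ satisfies
\begin{align}
\sum_iR_i&\ge\inf_{\hat X}\big\{I(X;\hat X)+M\,I(S;\hat X|X)\big\},\label{eq:sum1}\\
\sum_iR_i&\ge R_X(D)+\sup_{\tau>1/\sigma^2}\frac{\tau\sigma^2-1}{2}\log\frac{\N(X)+e^{2R_X(D)}/\tau}{\N(X_\tau)},\label{eq:sum2}
\end{align}
where the infimum is over $X\leftrightarrow S\leftrightarrow\hat X$ with $\E\, d(X,\hat X)\le D$.
\end{cor}

\begin{remark}
For $M=1$, the bound~\eqref{eq:sum1} is the remote rate-distortion function. The bound~\eqref{eq:sum2} does not depend on $M$. For a uniform source under mean-squared error, $\tau=1/D$ and the Shannon lower bound make its second term at least $(\log2-o(1))\sigma^2/(2D)$ as $D\to0$. The improvement over~\eqref{eq:EGsum} is therefore unbounded.
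\end{remark}

\subsection{The Rate Region to within a Constant}

The central result bounds the rate region by translates of the inner bound.

\begin{thm}\label{thm:gap}
Consider any source and any distortion measure. Let $g>0$ be such that some function of $X_g$ reproduces $X$ with distortion at most $D$. Then for every $\mathbf R\in\RR_{CEO}(D)$ there is $\mathbf R'\in\RR_{BT}(D)$ with
\begin{equation}\label{eq:gap}
\sum_{i=1}^M|R_i'-R_i|\le \II(g)-R_X(D)+\log3+\tfrac13 .
\end{equation}
\end{thm}

The difference $\II(g)-R_X(D)$ is the penalty for using an additive Gaussian test channel in ordinary point-to-point coding; compare~\cite{Zamir}. It involves neither the agents nor their noise. For power distortions, it is also bounded uniformly in the source.

\begin{cor}\label{cor:gap}
Under mean-squared error, for every source, every $M$, all noise variances and all $D>0$, each point of $\RR_{CEO}(D)$ is within $\ell_1$ distance
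\[
\log(3\sqrt2)+\tfrac13<1.78
\]
of $\RR_{BT}(D)$. In particular, $R_X^{BT}(D)-1.78\le R_X^{CEO}(D)\le R_X^{BT}(D)$. For $d=|x-\hat x|^p$ with $p\ge1$ and $\E|X|^p<\infty$, the same holds with a constant depending only on $p$.
\end{cor}

Both statements are proved in Appendix~\ref{app:gap}.

\subsection{The Region and the Rate Loss near the Minimum Distortion}

Consider mean-squared error. Let $V(S)=\Var(X|S)$, so that the minimum distortion is $D_0=\E V(S)$. Define
\[
c_i=s_i\exp\big(\E\log\E[V(S)^2|Y_i]\big).
\]
These numbers are positive and finite. Let $\RR_*(\delta)$ be the set of $\mathbf R$ for which there are real $r_i$ with
\[
\sum_{i=1}^Mc_ie^{-2r_i}\le\delta,\qquad \sum_{i\in\A}R_i\ge\II(s)-\II(s_{\A^c})+\sum_{i\in\A}r_i\quad\text{for all }\A .
\]

\begin{thm}\label{thm:high}
Fix any source, $M$ and noise variances. As $\delta\downarrow0$, the Hausdorff distances between $\RR_{CEO}(D_0+\delta)$, $\RR_{BT}(D_0+\delta)$ and $\RR_*(\delta)$ tend to zero.
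\end{thm}

The proof is in Appendix~\ref{app:high}. Earlier high-resolution results treat directly observed sources~\cite{ZB} and a single encoder with decoder side information~\cite{LZZ}. The conditional expectation in $c_i$ parallels the latter.

The sum rate in $\RR_*(\delta)$ is least when $c_ie^{-2r_i}=\delta/M$ for all $i$. The centralized rate $R_X^R(D)$ corresponds to one agent observing $S$. This gives the following.

\begin{cor}\label{cor:loss}
Let $c_0=s\exp(\E\log V(S)^2)$. As $\delta\downarrow0$,
\begin{align*}
R_X^{CEO}(D_0+\delta)&=\II(s)+\frac12\sum_{i=1}^M\log\frac{Mc_i}{\delta}+o(1),\\
R_X^{CEO}(D_0+\delta)-R_X^R(D_0+\delta)&=\frac{M-1}2\log\frac1\delta+\frac12\log\frac{M^Mc_1\cdots c_M}{c_0}+o(1).
\end{align*}
\end{cor}

For a non-Gaussian source, the mean-squared error lower bound of~\cite[Cor.~2]{EG} stays finite as $D\downarrow D_0$. The upper bounds of~\cite{EG,AKG} apply only above the error of the best linear estimator, which exceeds $D_0$.

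\section{Suboptimality of Berger--Tung Coding}

One would like to replace the constant in Corollary~\ref{cor:gap} by zero. This is impossible, even for the sum rate.

\begin{thm}\label{thm:counter}
Let $M=2$ and consider mean-squared error. There are a source whose law is a mixture of four Gaussians, a common noise variance, and a distortion $D$ such that $R_X^{CEO}(D)<R_X^{BT}(D)$.
\end{thm}

The proof is in Appendix~\ref{app:counter}. In the example, no choice of test channels benefits from the second agent at the chosen slope, but a block code does. The agents quantize a coarse part of the source that both see almost perfectly, and use the result to coordinate their descriptions. This use of a common component is due to Wagner, Kelly and Altu\u{g}~\cite{WKA}. Its finite-blocklength version for nearly common components is due to Shirani and Pradhan~\cite{SP}. What is new is that the effect occurs for a scalar source in independent Gaussian noise under squared error.

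We do not obtain an exact description of $\RR_{CEO}(D)$ for all $D$. The best constant in Corollary~\ref{cor:gap} is positive and below $1.78$, and its value remains open.

\appendices

\section{Proofs of Theorem~\ref{thm:outer} and Corollary~\ref{cor:sum}}\label{app:outer}

We repeatedly use the following standard fact. If $A,B,C$ are independent given $(X,W)$, then
\begin{equation}\label{eq:CI}
I(X;A|B,C,W)\le I(X;A|B,W).
\end{equation}
The first lemma is a relaxation of the bound in~\cite{WA}.

\begin{lemma}\label{lem:single}
Every code with rates $\mathbf R$ yields a test system with the same distortion, with finite-valued $U_i$, and with
\[
\sum_{i\in\A}R_i\ge\big[I(X;\hat X)-I(X;\U_{\A^c}|W)\big]^++\sum_{i\in\A}r_i\quad\text{for all }\A .
\]
\end{lemma}

\begin{proof}
Let $T$ be an independent uniform time index. Put $(X,\Y,\hat X)=(X[T],\Y[T],\hat X[T])$, $W=(T,(X[k])_{k\ne T})$ and $U_i=J_i$. Given $W$, the message $J_i$ depends on $Y_i$ and on agent $i$'s noise at the other times. So this is a test system. The messages are independent given $X^n$, whence
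\[
n\sum_{i\in\A}R_i\ge H(\mathbf J_\A|\mathbf J_{\A^c})=I(X^n;\mathbf J_\A|\mathbf J_{\A^c})+\sum_{i\in\A}I(Y_i^n;J_i|X^n).
\]
The first term on the right is nonnegative and equals $I(X^n;\mathbf J)-I(X^n;\mathbf J_{\A^c})$. The chain rule and independence across time give
\[
I(X^n;\mathbf J)\ge nI(X;\hat X),\qquad I(X^n;\mathbf J_{\A^c})\le nI(X;\U_{\A^c}|W),\qquad I(Y_i^n;J_i|X^n)\ge nr_i.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:key}
For every source, every test system with finite-valued $U_i$, and every $\tau>\max_{i\in\B}s_i$,
\[
I(X;\U_\B|X_\tau,W)\le\sum_{i\in\B}\frac{s_i(1-e^{-r_i})}{\tau-s_i}.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:CI}, it suffices to treat one agent. By concavity of $1-e^{-r}$, we may take $W$ constant. Drop the index, rescale so that the noise $Z$ has unit variance, and let $v=1/\tau<1$. Write $P(u|y)$ for the test channel, and set
\[
F(u|x)=\E P(u|x+G),\qquad q(u|z)=\E P(u|z+\sqrt{1-v}\,G).
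\]
Since $q(\cdot|z)$ is a probability vector,
\begin{equation}\label{eq:var}
I(X;U|X_\tau)=H(U|X_\tau)-H(U|X)\le\E\log\frac{F(U|X)}{q(U|X_\tau)}.
\end{equation}

Fix $(x,u)$ with $F=F(u|x)>0$, and let $f(z)=P(u|x+z)$. The conditional law $\nu$ of $Z$ has density $f/F$ with respect to the standard Gaussian law $\gamma$. Let $T$ be the increasing map that carries $\gamma$ to $\nu$. Take $A\sim\mathcal N(0,v)$ and $B=A+\sqrt{1-v}\,G$. Then $\E(T(B)-B)^2$ is the squared Wasserstein distance $W_2^2(\nu,\gamma)$.

Let $\mathsf P$ and $\mathsf Q$ be the laws of $(A,B)$ and $(A,T(B))$. The map $T$ is injective, and $A$ given $B$ is $\mathcal N(vB,v(1-v))$. Conditioning on the second coordinate therefore gives
\[
D(\mathsf Q\|\mathsf P)=D(\nu\|\gamma)+\frac{v}{2(1-v)}W_2^2(\nu,\gamma).
\]
The first marginals of $\mathsf P$ and $\mathsf Q$ agree, and $q(u|x+A)=\E[f(B)|A]$. The Gibbs variational inequality, applied conditionally on $A$, yields
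\[
\E\log q(u|x+A)\ge\int\log f\,d\nu-D(\mathsf Q\|\mathsf P)=\log F-\frac{v}{2(1-v)}W_2^2(\nu,\gamma).
\]
Given $(X,U)=(x,u)$, the variable $X_\tau$ has the law of $x+A$. So~\eqref{eq:var} is at most $\frac{v}{2(1-v)}\E W_2^2(\nu,\gamma)$, the average being over $(X,U)$.

By~\cite[Thm.~2.1]{BWO}, every $\nu\ll\gamma$ satisfies $W_2^2(\nu,\gamma)\le\int z^2d\nu+1-2\sqrt{\N(\nu)}$. The second moment averages to $1$. Jensen's inequality gives $\E\sqrt{\N(\nu)}\ge e^{h(Z|X,U)-h(Z)}=e^{-r}$. Hence $I(X;U|X_\tau)\le\frac v{1-v}(1-e^{-r})$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
Take the system of Lemma~\ref{lem:single}. The Markov chain holds by sufficiency of $S$. Put $I_\B=I(X;\U_\B|W)$. For~\eqref{eq:outer}, we must show $e^{2I_\B}\le\Gamma(\B)$.

The inequality $e^{2I_\B}\le\Gamma_0(\B)$ is~\cite[Lemma~6]{EG}, which is derived there from Courtade's inequality~\cite{Courtade}. When $\N(X)=0$, it is just data processing. Next, the chain rule gives
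\[
I_\B+I(X;X_\tau|\U_\B,W)=\II(\tau)+I(X;\U_\B|X_\tau,W).
\]
By the conditional entropy power inequality, $e^{2I(X;X_\tau|\U_\B,W)}\ge1+\tau\N(X)e^{-2I_\B}$. Together with Lemma~\ref{lem:key}, this gives $e^{2I_\B}\le\Gamma_\tau(\B)$.

The $Y_i$ are independent given $(X,\U,W)$. Another application of the conditional entropy power inequality gives
\[
s^{-1}e^{-2I(S;\U,W|X)}\ge\sum_i(s_i/s)^2s_i^{-1}e^{-2r_i}.
\]
Since $\hat X$ is a function of $(\U,W)$, this implies~\eqref{eq:remote}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sum}]
The full set in~\eqref{eq:outer} gives $\sum_iR_i\ge I(X;\hat X)+\sum_ir_i$. Jensen's inequality and~\eqref{eq:remote} give $\sum_ir_i\ge MI(S;\hat X|X)$, proving~\eqref{eq:sum1}. The empty set gives $e^{2R_X(D)}\le\Gamma_\tau(\{1,\dots,M\})$. Use $1-e^{-r_i}\le r_i$ and solve for $\sum_ir_i$ to obtain~\eqref{eq:sum2}.
\end{proof}

\section{Proofs of Theorem~\ref{thm:gap} and Corollary~\ref{cor:gap}}\label{app:gap}

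By closedness and the right-continuity of $R_X$, it suffices to treat a code of distortion at most $D$. Let $c$ be the right side of~\eqref{eq:gap}. The set $\RR_{BT}(D)$ is closed, convex and upward closed. By the separation theorem, it meets $\{\mathbf R+\mathbf a:\mathbf a\ge0,\ \sum_ia_i\le c\}$ provided that, for every $\mu\ge0$ with $\max_i\mu_i=1$,
\begin{equation}\label{eq:goal}
\mu\cdot\mathbf R'\le\mu\cdot\mathbf R+c\quad\text{for some }\mathbf R'\in\RR_{BT}(D).
\end{equation}

\subsection{Reduction to Prefixes}

Order the agents so that $0=\mu_0\le\mu_1\le\dots\le\mu_M=1$. Take the system of Lemma~\ref{lem:single}, and write $I_j=I(X;\U_{\le j}|W)$, with $I_0=0$. The sets $\A=\{j+1,\dots,M\}$ give
\begin{equation}\label{eq:lowmu}
\mu\cdot\mathbf R\ge\mu\cdot\mathbf r+\sum_{j=0}^{M-1}(\mu_{j+1}-\mu_j)[R_X(D)-I_j]^+ .
\end{equation}
For any test system $(W,\U',\hat X')$, the rates $R_j'=r_j'+I(X;U_j'|\U'_{<j},W)$ satisfy~\eqref{eq:BT}, by~\eqref{eq:CI}. For these rates,
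\begin{equation}\label{eq:upmu}
\mu\cdot\mathbf R'=\mu\cdot\mathbf r'+\sum_{j=0}^{M-1}(\mu_{j+1}-\mu_j)I(X;\U'_{>j}|\U'_{\le j},W).
\end{equation}
Put $C=\frac12\log6+\frac13$. We will construct a system of distortion at most $D$ such that
\begin{align}
\mu\cdot\mathbf r'&\le\mu\cdot\mathbf r+\tfrac12\log\tfrac32,\label{eq:need1}\\
I(X;\U'_{>j}|\U'_{\le j},W)&\le[\II(g)+C-I_j]^+\quad\text{for all }j.\label{eq:need2}
\end{align}
Since $\II(g)\ge R_X(D)$ and $C+\frac12\log\frac32=\log3+\frac13$, comparing~\eqref{eq:lowmu} with~\eqref{eq:upmu} then proves~\eqref{eq:goal}.

\subsection{The Precision of a Prefix}

Adding independent Gaussian noise to $Y_j$ produces an observation of $X$ of any precision $t<s_j$. This \emph{Gaussian test channel} has $r'_j=-\frac12\log(1-t/s_j)$. In particular, precision $t_j=s_j(1-e^{-2r_j})$ gives $r'_j=r_j$. Define
\[
g_0=0,\qquad g_j=\max\{g_{j-1}+t_j,\ s_j/3\}.
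\]
Suppose $h>0$ and $h\ge g_j$. Then $\sum_{i\le j}t_i\le h$, and $s_i\le3h$ for $i\le j$. Realize $X_h$ as a degraded version of $X_{6h}$. Since $\N(X_{6h})\le\N(X_h)$, we have $\II(6h)-\II(h)\le\frac12\log6$. Lemma~\ref{lem:key} now gives
\begin{equation}\label{eq:prefix}
I(X;\U_{\le j}|X_h,W)\le\II(6h)-\II(h)+\sum_{i\le j}\frac{t_i}{6h-s_i}\le C,
\qquad\text{and hence}\qquad I_j\le\II(h)+C .
\end{equation}

\subsection{The New Test Channels}

If $g_M<g$, keep the original system. Then~\eqref{eq:need1} is trivial. Also~\eqref{eq:need2} holds, because $I_M\le\II(g)+C$ by~\eqref{eq:prefix}.

Otherwise, let $k$ be the first index with $g_k\ge g$. Let $l\le k$ be the last index with $g_l=s_l/3$, or $l=1$ if there is none. Then $g_j=g_{j-1}+t_j$ for $l<j\le k$. Assign the test channels as follows.
\begin{itemize}
\item Agents $j<l$ keep $U_j$.
\item Agents $l,\dots,k$ use Gaussian test channels of precisions $g_l,t_{l+1},\dots,t_k$. The last precision in this list is lowered so that the total is exactly $g$.
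\item Agents $j>k$ send a constant.
\end{itemize}
The Gaussian outputs together are equivalent to $X_g$, so distortion $D$ is attained. We have $r'_j\le r_j$ for $j\ne l$, and $r'_l\le\max\{r_l,\frac12\log\frac32\}$. This proves~\eqref{eq:need1}.

It remains to check~\eqref{eq:need2}. For $j\ge k$, its left side is zero. For $l\le j<k$, the left side is at most $\II(g)-\II(g_j)$ by~\eqref{eq:CI}, and $\II(g_j)\ge I_j-C$ by~\eqref{eq:prefix}. For $j<l$, it equals
\[
I(X;\U'|W)-I_j=\II(g)+I(X;\U_{<l}|X_g,W)-I_j\le\II(g)+C-I_j,
\]
where~\eqref{eq:prefix} applies because $g_{l-1}<g$. This proves Theorem~\ref{thm:gap}.

\subsection{Proof of Corollary~\ref{cor:gap}}

Choose $g$ with $\E|G/\sqrt g|^p=D$. For any reproduction $\hat X$,
\[
\II(g)-I(X;\hat X)\le I(X;X_g|\hat X)\le h(X-\hat X+G/\sqrt g)-h(G/\sqrt g).
\]
Suppose $\E|X-\hat X|^p\le D$. For $p=2$, the right side is at most $\frac12\log2$. For general $p\ge1$, the variable $X-\hat X+G/\sqrt g$ has $L^p$ norm at most $2D^{1/p}$. The maximum entropy bound then gives a constant depending only on $p$. Since $R_X$ is continuous at $D>0$, the same constants bound $\II(g)-R_X(D)$. \hfill$\square$

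\section{Proof of Theorem~\ref{thm:high}}\label{app:high}

Let $m(S)=\E[X|S]$. Differentiating Bayes' formula gives the well-known identity $m'=sV$. So $m$ is smooth and strictly increasing. Since $V(S)\le\E[(X-S)^2|S]$, all moments of $V(S)$ are finite. With $X'$ an independent copy of $X$, Bayes' formula also gives
\[
V(y)\ge\tfrac12\E\big[(X-X')^2e^{-s(y-X)^2/2-s(y-X')^2/2}\big]\ge a\,e^{-2sy^2}
\]
for some $a>0$. Put $w_i(y)=s_i^2\E[V(S)^2|Y_i=y]$. These bounds and Jensen's inequality show that $\log V(S)$ and $\log w_i(Y_i)$ are integrable. Moreover,
\[
c_i=\sigma_i^2\exp\E\log w_i(Y_i).
\]
In any test system, $\E(X-\hat X)^2=D_0+\E(m(S)-\hat X)^2$. Below, all $o(1)$ terms refer to $\delta\to0$ and are uniform over the systems considered.

\subsection{Converse}

Take the system of Lemma~\ref{lem:single} for a code with $\E(m(S)-\hat X)^2\le\delta$. Lower semicontinuity of mutual information gives $I(X;\hat X)\ge I(X;m(S))-o(1)=\II(s)-o(1)$. Also $I(X;\U_{\A^c}|W)\le\II(s_{\A^c})$. It therefore suffices to prove
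\begin{equation}\label{eq:highgoal}
\sum_ic_ie^{-2r_i}\le(1+o(1))\delta .
\end{equation}

\emph{Localization.} Fix positive integers $K\le n$ and put $\eta=2^{-n}$. Partition $[-n,n)$ into intervals of length $\eta$, and take the complement as one more cell. Let $C_i$ be the cell of $Y_i$.

As $\delta\to0$, the estimate $\hat X$ determines $S$ with an error tending to zero in probability, because $m$ is strictly increasing. So $\hat X$ and $(Y_j)_{j\ne i}$ determine $C_i$ with error probability $o(1)$. Given $(X,U_i,W)$, the variable $Y_i$ is independent of $(Y_j,U_j)_{j\ne i}$. Fano's inequality thus gives $H(C_i|X,U_i,W)=o(1)$. Appending $C_i$ to $U_i$ increases $r_i$ by exactly this amount. We may therefore assume that $U_i$ determines $C_i$.

\emph{Distortion.} Given $(X,U_i,W)=(x,u,w)$, the density of $Y_i$ is proportional to $P(u|y,w)e^{s_ixy-s_iy^2/2}$. When $C_i$ is bounded, let $v_i=v_i(u,w)$ be the variance of this density at $x=0$. The normalized densities at $x$ and at $0$ differ by a factor of at most $e^{s_i\eta|x|}$. Hence
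\begin{equation}\label{eq:tilt}
e^{-s_i\eta|X|}v_i\le\Var(Y_i|X,U_i,W)\le e^{s_i\eta|X|}v_i .
\end{equation}
Let $\underline V$ be the infimum of $V(S)$ over $C_1\times\dots\times C_M$ if all these cells are bounded, and zero otherwise. The $Y_i$ are independent given $(X,\U,W)$, so
\[
\delta\ge\E\Var(m(S)|X,\U,W)\ge\sum_i\E\big[s_i^2\underline V^2\Var(Y_i|X,U_i,W)\big].
\]
Let $E_i=\{-K\le Y_i<K\}$ and $p_i=1-\Pr(E_i)$. Put $\tilde w_i(y)=s_i^2\E[\underline V^2e^{-s_i\eta|X|}|Y_i=y]$. Using~\eqref{eq:tilt} and the chain $(U_i,W)\leftrightarrow Y_i\leftrightarrow(X,\Y)$, we obtain
\[
\sum_i\delta_i\le\delta,\qquad\text{where }\delta_i=\E[1_{E_i}\tilde w_i(Y_i)v_i].
\]

\emph{Entropy.} Let $h_i$ be the differential entropy of the conditional law of $Y_i$, viewed as a function of $(X,U_i,W)$. The Gaussian maximum entropy bound, \eqref{eq:tilt} and Jensen's inequality give
\[
2\E[1_{E_i}h_i]\le(1-p_i)\log\frac{2\pi e\,\delta_i}{1-p_i}-\E[1_{E_i}\log\tilde w_i(Y_i)]+s_i\eta\,\E|X| .
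\]
On $E_i^c$, condition additionally on $(Y_j,U_j)_{j\ne i}$, which does not change $h_i$. Change variables from $Y_i$ to $m(S)-\hat X$. The derivative of this map is $s_iV(S)$, so
\[
2\E[1_{E_i^c}h_i]\le p_i\log\frac{2\pi e\,\delta}{p_i}-2\E[1_{E_i^c}\log(s_iV(S))].
\]
By concavity, $(1-p_i)\log\frac{\delta_i}{1-p_i}+p_i\log\delta\le\log(\delta_i+p_i\delta)$.

For fixed $K$, the functions $\tilde w_i$ are bounded away from zero on $[-K,K)$ and increase to $w_i$ as $n\to\infty$. Given $\epsilon>0$, we can therefore choose first $K$ and then $n$, independently of the code, so that $\sum_ip_i\le\epsilon$ and
\[
2\E h_i\le\log\big(2\pi e(\delta_i+p_i\delta)\big)-\E\log w_i(Y_i)+\epsilon .
\]
Since $2r_i=\log(2\pi e\sigma_i^2)-2\E h_i$, this says $c_ie^{-2r_i}\le e^\epsilon(\delta_i+p_i\delta)$. Summing over $i$ proves~\eqref{eq:highgoal}.

\subsection{Achievability}

Fix $\epsilon>0$. By truncating and rounding $w_i$, choose positive functions $\bar w_i$ with finitely many values such that
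\[
\E[w_i(Y_i)/\bar w_i(Y_i)]\le e^\epsilon,\qquad \E\log\bar w_i(Y_i)\le\E\log w_i(Y_i)+\epsilon .
\]
Given $\mathbf r$ with $\sum_ic_ie^{-2r_i}\le\delta$, set
\[
\theta_i(y)=\frac{e^{-2\epsilon}c_ie^{-2r_i}}{\bar w_i(y)},\qquad U_i=Y_i+\sqrt{\theta_i(Y_i)}\,G_i,\qquad \hat X=m\Big(\frac1s\sum_is_iU_i\Big).
\]
Then $\hat X=m(S+\sqrt\theta\,G)$, where $\theta=\sum_i(s_i/s)^2\theta_i(Y_i)=O(\delta)$. The variable $\theta$ is constant on each of finitely many events that do not depend on $\delta$ or $\mathbf r$.

As $t\to0$, the quotient $(m(S+tG)-m(S))/t$ converges pointwise to $Gm'(S)$. It is bounded in $L^4$, because a Gaussian change of measure and Cauchy--Schwarz give $\E\, m'(S+z)^4\le e^{sz^2/2}(\E\, m'(S)^8)^{1/2}$. So it converges in $L^2$. Applying this on each of the events yields, for small $\delta$,
\[
\E(m(S)-\hat X)^2=(1+o(1))\sum_i\E[\theta_i(Y_i)w_i(Y_i)]\le\delta .
\]
Furthermore,
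\[
I(Y_i;U_i|X)\le\tfrac12\log(\sigma_i^2+\E\theta_i)-\tfrac12\E\log\theta_i\le r_i+\tfrac32\epsilon+o(1).
\]
Data processing and lower semicontinuity give $I(X;\U_\A|\U_{\A^c})\le\II(s)-\II(s_{\A^c})+o(1)$. Thus, for small $\delta$, adding $2\epsilon$ to each coordinate maps $\RR_*(\delta)$ into $\RR_{BT}(D_0+\delta)$. \hfill$\square$

\section{Proof of Theorem~\ref{thm:counter}}\label{app:counter}

The \emph{cost} of a scheme is its sum rate plus half its distortion. We first treat a source with four atoms, and smooth it at the end.

\subsection{The Source}

The function $t^{-2}\log(\frac34+\frac14\cosh t)$ exceeds its limit at zero for small $t>0$, and tends to zero at infinity. So there is $L>0$ such that
\[
\Lambda(t):=\log\big(\tfrac34+\tfrac14\cosh Lt\big)\le t^2/2\quad\text{for all }t,
\]
with equality at a smallest positive point $b$. The equation $\Lambda''(t)=1$ is quadratic in $\cosh Lt$, so it has at most two roots $t\ge0$. Rolle's theorem puts two roots in $(0,b)$. Consequently, equality holds exactly on $\T=\{-b,0,b\}$, and $\Lambda''<1$ on $\T$. Also $b=\Lambda'(b)<L$.

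Consider four labels $-L,0^-,0^+,L$, and let $x$ be the function taking the values $-L,0,0,L$ on them. For a probability vector $\pi$ on the labels, $\pi(f)$ denotes the mean of $f$. Let $\nu=(\frac18,\frac38,\frac38,\frac18)$. For $t\in\T$, the probability vector $\nu_t=\nu e^{tx-t^2/2}$ gives $x$ mean $t$ and variance $\Lambda''(t)<1$. The Gibbs inequality $D(\pi\|\nu)\ge\pi(x)^2-\Lambda(\pi(x))$ shows that
\begin{equation}\label{eq:defect}
\Delta(\pi):=D(\pi\|\nu)-\tfrac12\pi(x)^2=D(\pi\|\nu_t)-\tfrac12(\pi(x)-t)^2\ge0\qquad(t\in\T),
\end{equation}
with equality exactly when $\pi\in\{\nu_{-b},\nu_0,\nu_b\}$.

Fix $\rho\in(0,\frac12]$, to be chosen later. Let
\[
p=\nu\Phi,\qquad\Phi(x)=\alpha\,[1+(1+\rho)\cosh bx],
\]
where $\alpha$ normalizes $p$. Then $p=\sum_{t\in\T}Q_0(t)\nu_t$ for a unique probability vector $Q_0$, whose entries are positive. Draw a label from $p$ and let $K$ be its value under $x$. Set $X=K$ on the labels $\pm L$, and $X=\pm\sigma$ on the labels $0^\pm$. Both noise variances equal $\sigma^2$.

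We let $\sigma\to0$, and call a quantity \emph{negligible} if it is $O(e^{-a/\sigma^2})$ for some $a>0$. Put $m_i=\E[X|Y_i]$. Up to an error negligible in mean, $m_i$ equals $\E[X|Y_i,K]$. The latter is $K$ if $K=\pm L$, and $\sigma\tanh(Y_i/\sigma)$ if $K=0$.

\subsection{One Agent}

The variational formula for mutual information shows that the least cost using agent~1 alone is
\[
F_1=\tfrac12\E X^2-\max_Q\E\log\Phi_Q(m_1),\qquad\Phi_Q(x)=\int e^{tx-t^2/2}Q(dt),
\]
where $Q$ ranges over probability measures on $[-L,L]$. By compactness and concavity, there is a symmetric maximizer $Q_\sigma$. Its optimality condition is
\begin{equation}\label{eq:KKT}
\E\frac{e^{tm_1-t^2/2}}{\Phi_{Q_\sigma}(m_1)}\le1\quad\text{for }|t|\le L,\quad\text{with equality on the support of }Q_\sigma .
\end{equation}
In the limit $\sigma\to0$, the variable $m_1$ becomes $K$. The limiting problem has the unique maximizer $Q_0$, since
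\[
\E\log\frac{\Phi_Q(K)}{\Phi(K)}\le\log\int e^{\Lambda(t)-t^2/2}Q(dt)\le0,
\]
and equality forces $Q$ to be supported on $\T$ with $\Phi_Q(K)=\Phi(K)$. Hence $Q_\sigma\to Q_0$ weakly, and $F_1\to F_0:=\frac12\E K^2-D(p\|\nu)$.

The left side of~\eqref{eq:KKT} converges in $C^2[-L,L]$ to $e^{\Lambda(t)-t^2/2}$, whose three global maxima are nondegenerate. For small $\sigma$, the measure $Q_\sigma$ therefore consists of three atoms, and
\[
\Phi_{Q_\sigma}(x)=\alpha'[1+(1+\rho')\cosh b'x],\qquad(\alpha',\rho',b')\to(\alpha,\rho,b).
\]

\subsection{Berger--Tung Coding Does No Better}

We claim that, for small $\sigma$, every test system has cost at least $F_1$. The cost is an average over $W$, so we may take $W$ constant. Suppose that systems of cost less than $F_1$ exist along a sequence $\sigma\to0$.

Write the posterior of the label given $U_i$ as $pf_i$. The random vector $f_i$ lies in the compact set $\mathcal F=\{f\ge0:p(f)=1\}$, and its law $\mu_i^\sigma$ has mean $\mathbf1$. The pair $(f_1,f_2)$ has law $p(f_1f_2)\,\mu_1^\sigma\otimes\mu_2^\sigma$. The posterior given both outputs is $\pi=pf_1f_2/p(f_1f_2)$. The cost is at least
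\[
I(X;\U)+\tfrac12\E\Var(X|\U)=F_0+\E\Delta(\pi)+O(\sigma),
\]
so $\E\Delta(\pi)\to0$. Pass to a subsequence on which $\mu_i^\sigma\to\mu_i$ weakly. By continuity and~\eqref{eq:defect}, every pair in the supports of $\mu_1,\mu_2$ with $p(f_1f_2)>0$ satisfies
\begin{equation}\label{eq:factor}
\Phi f_1f_2\propto e^{tx}\quad\text{for some }t\in\T .
\end{equation}
Both laws have mean $\mathbf 1$, so each support point belongs to such a pair. It is therefore strictly positive, and~\eqref{eq:factor} holds for all pairs.

\emph{One limiting channel is trivial.} Fix one pair $f_1^0,f_2^0$, with exponent $t_0$. The support points of $\mu_i$ are proportional to $f_i^0e^{ux}$, where $u$ ranges over a set $\T_i$ and $t_0+\T_1+\T_2\subseteq\T$. The condition on the mean makes $1/f_i^0$ a positive combination of these exponentials. Thus, at $x\in\{0,\pm L\}$,
\[
\Phi(x)=e^{t_0x}\prod_{i=1}^2\sum_{u\in\T_i}a_{i,u}e^{ux}\quad\text{with }a_{i,u}>0 .
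\]
If neither $\T_i$ is a singleton, each consists of two points at distance $b$. Put $z=e^{bx}$. The quadratic $(1+\rho)(z^2+1)+2z$ then agrees at three points with a product of two real linear factors. This is impossible, since its discriminant is negative. By symmetry, we may assume that $\mu_2$ is the point mass at $\mathbf1$. Then under $\mu_1$, the posterior $pf_1$ equals $\nu_t$ with probability $Q_0(t)$.

\emph{The second channel can be dropped.} For a probability vector $\pi$, let $\pi^f=\pi f/\pi(f)$. The cost of the system exceeds the least cost attainable with $U_1$ alone by at least
\[
I(X;U_2|U_1)-\tfrac12\E\big(\E[X|\U]-\E[X|U_1]\big)^2=\int\Psi_\sigma\,d\mu_2^\sigma,
\]
where, now with $\pi=pf_1$,
\[
\Psi_\sigma(f)=\int\pi(f)\Big[D(\pi^f\|\pi)-\tfrac12\big(\pi^f(X)-\pi(X)\big)^2\Big]\mu_1^\sigma(df_1).
\]
The integrand extends continuously by zero to $\pi(f)=0$. By~\eqref{eq:defect}, $\Psi_\sigma$ converges uniformly on $\mathcal F$ to
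\[
\Psi_0(f)=\sum_{t\in\T}Q_0(t)\,\nu_t(f)\,\Delta(\nu_t^f).
\]
This vanishes only if $f\propto e^{ux}$ with $u+\T\subseteq\T$, that is, only at $f=\mathbf1$. Near that point, uniformly in $\sigma$,
\[
\Psi_\sigma(f)=\tfrac12\int\big[\Var_\pi f-\Cov_\pi(f,X)^2\big]d\mu_1^\sigma+O(\|f-\mathbf1\|^3).
\]
The limit of this quadratic form is at least $\frac12\sum_tQ_0(t)(1-\Lambda''(t))\Var_{\nu_t}f$, which is positive definite in $f-\mathbf1$ on $\mathcal F$. Hence $\Psi_\sigma\ge0$ on all of $\mathcal F$ for small $\sigma$ in the subsequence. The cost is then at least $F_1$, a contradiction.

\subsection{A Better Scheme When Both Agents Know $K$}

Consider six outputs $\omega=(\beta,u_1,u_2)$. Four have $\beta=0$, $u_1,u_2\in\{\pm b'/2\}$ and weight $q_0=\alpha'/2$. Two have $\beta=1$, $u_1=\pm b'$, $u_2=0$ and weight $q_1=\alpha'\rho'/2$. Then
\[
P_x(\omega)=\frac{q_\beta\, e^{(u_1+u_2)x}}{\Phi_{Q_\sigma}(x)}=P_x(\beta)\prod_{i=1}^2\frac{e^{u_ix}}{\Phi_{i,\beta}(x)}
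\]
is a probability vector, where $\Phi_{i,\beta}$ normalizes the conditional law of $u_i$. We have
\[
\theta(x):=P_x(\beta=1)=\frac{\rho'\cosh b'x}{1+(1+\rho')\cosh b'x}.
\]
By~\eqref{eq:KKT}, the law $\mathsf Q=\E P_{m_1}$ is given by $\mathsf Q(\omega)=q_\beta e^{(u_1+u_2)^2/2}$.

Draw a bit $B$ from $K$, with $\Pr(B=1|K)=\theta(K)$. Agent $i$ draws $U_i$ with probabilities $e^{u_im_i}/\Phi_{i,B}(m_i)$, and the estimate is $\hat X=U_1+U_2$. Let $\mathsf P$ be the law of $(B,U_1,U_2)$, and define
\begin{align*}
F_2&=I(K;B)+I(\Y;\U|B)+\tfrac12\E(X-\hat X)^2\\
&=\E\log\frac{P_K(B)\prod_ie^{U_im_i}/\Phi_{i,B}(m_i)}{q_B\,e^{\hat X^2/2}}-D(\mathsf P\|\mathsf Q)+\tfrac12\E(X-\hat X)^2 .
\end{align*}
The difference $\E[U_im_i]-\E[U_iX]$ is negligible. The pairs $(B,m_1)$ and $(B,m_2)$ have the same law. Also $q_\beta\Phi_{1,\beta}(x)\Phi_{2,\beta}(x)=P_x(\beta)\Phi_{Q_\sigma}(x)$. Therefore, up to a negligible term,
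\begin{equation}\label{eq:F2}
F_2=F_1+\E\log\frac{P_K(B)}{P_{m_1}(B)}-D(\mathsf P\|\mathsf Q).
\end{equation}

In what follows, $a_1,a_2$ are positive constants independent of $\rho$, and $\sigma$ is small depending on $\rho$. We have $\rho'/3\le\theta\le1/2$ and $|\theta(x)-\theta(0)|\le\rho'(\cosh b'x-1)$. The $\chi^2$ bound shows that the middle term of~\eqref{eq:F2} is at most
\[
\frac6{\rho'}\E\big(\theta(K)-\theta(m_1)\big)^2\le a_1\rho\sigma^4 .
\]
For the last term, let $\phi(x)=\frac{b'}2\tanh\frac{b'x}2$. Then
\begin{align*}
\E_{\mathsf Q}[u_1u_2]-\E_{\mathsf P}[u_1u_2]
&=\E\big[(1-\theta(m_1))\phi(m_1)^2-(1-\theta(K))\phi(m_1)\phi(m_2)\big]\\
&=\Pr(K=0)\,(1-\theta(0))\,\frac{b^4}{16}\Var\big(\tanh(1+G)\big)\,\sigma^2+o(\sigma^2).
\end{align*}
The coefficient is bounded away from zero uniformly in $\rho$. Pinsker's inequality gives $D(\mathsf P\|\mathsf Q)\ge2a_2\sigma^4$. Now fix $\rho\le a_2/a_1$. Then $F_2\le F_1-\frac12a_2\sigma^4$ for small $\sigma$.

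\subsection{Realizing the Scheme}

Let $n=\lceil\sigma^{-5}\rceil$. The strong functional representation lemma~\cite{LE} supplies an independent finite-valued variable $T$ and a map $\psi$ with the following properties. The sequence $B^n=\psi(K^n,T)$ has the prescribed memoryless law given $K^n$, and
\[
H(B^n|T)\le nI(K;B)+\log\big(nI(K;B)+1\big)+O(1).
\]
Agent $i$ rounds each observation to the nearest point of $\{0,\pm L\}$, obtaining $K_i^n$. It computes $B_i^n=\psi(K_i^n,T)$ and draws $U_i^n$ as above. Then $\tilde U_i=(B_i^n,U_i^n)$ is a test channel for the block $Y_i^n$, with time-sharing variable $T$. The Berger--Tung theorem, applied to these blocks, achieves the sum rate
\[
\tfrac1n\big[H(\tilde\U|T)-H(\tilde\U|\Y^n,T)\big].
\]
Except with negligible probability, $K_1^n=K_2^n=K^n$. Hence, up to negligible terms, the distortion is that of the ideal scheme and the second entropy is $nH(\U|\Y,B)$. By Fano's inequality, the first entropy is at most $H(B^n|T)+nH(\U|B)$ plus a negligible term. The cost is therefore at most $F_2+O(\sigma^5\log\frac1\sigma)$, which is less than $F_1$ for small $\sigma$. Fix such a $\sigma$ and a code of cost less than $F_1$.

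Finally, replace $X$ by $X+\epsilon G$, a mixture of four Gaussians. The cost of the fixed code is continuous at $\epsilon=0$, so it stays below $F_1$ for small $\epsilon$. For any test system on the new source, conditioning on $G$ increases neither $I(\Y;\U|W)$ nor the minimum mean-squared error. Given $G$, the problem is a translate of the original one. Every test system thus still has cost at least $F_1$. If $D$ is the distortion of the code, then
\[
R_X^{CEO}(D)+D/2<F_1\le R_X^{BT}(D)+D/2 ,
\]
which proves the theorem. \hfill$\square$

\end{document}
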